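\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\Ga}{\Gamma}
\newcommand{\one}{\mathbf 1}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\BMO}{{\rm BMO}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Muckenhoupt's problem in the Dunkl setting]{Muckenhoupt's problem and two weight commutators in the Dunkl setting}
\author{Claude}
\date{Autonomous unpublished manuscript}
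\subjclass[2020]{42B20, 42B25, 42B35, 33C52}

\begin{abstract}
We determine all weights for which the Dunkl Riesz transforms are bounded on $L^p$, or of weak type $(1,1)$, for every finite reflection group and every nonnegative multiplicity. No invariance of the weight is assumed. The weights are those $A^p$ weights of the Dunkl measure for which the masses of a ball and of its mirror image differ by at most the $p$-th power of their relative distance. The same weights serve for all Mihlin multipliers of the Dunkl transform, radial or not. For the heat maximal operator the correct power is $2p$, so in dimension at least two maximal functions and singular integrals have different classes of weights. We also characterize the symbols of bounded two weight commutators over the full class of Riesz weights. Bloom's condition is necessary, but it is not sufficient, even for invariant weights.
\end{abstract}

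\maketitle

\section{Introduction and Statement of Main Results}

Weighted harmonic analysis on $\R^n$ rests on the fact that one condition answers several questions. The $A^p$ condition is necessary and sufficient for the maximal function \cite{Mu} and for the Hilbert and Riesz transforms \cite{HMW,CF}, and it suffices for all Mihlin multipliers \cite{KW}. For two $A^p$ weights, the bounded commutators with the Riesz transforms are described by a weighted BMO space \cite{B,HLW}. In this paper we find the counterparts of these theorems for Dunkl operators, where the kernels are singular at all reflected images of the diagonal.

\subsection{Background and Main Results}

Let $\Phi\subset\R^n$ be a reduced root system with $|\alpha|^2=2$ for $\alpha\in\Phi$. It need not be crystallographic or span $\R^n$. Let $\cT$ be the set of reflections $\si_\alpha x=x-\av{\alpha,x}\alpha$, let $G$ be the group they generate, and let $k\ge0$ be a $G$-invariant function on $\Phi$. The Dunkl operators \cite{D} and the Dunkl measure are
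\[
D_jf(x)=\partial_jf(x)+\sum_{\alpha\in\Phi_+}k(\alpha)\alpha_j\frac{f(x)-f(\si_\alpha x)}{\av{\alpha,x}},
\qquad d\om(x)=\prod_{\alpha\in\Phi}|\av{\alpha,x}|^{k(\alpha)}dx .
\]
Roots with $k(\alpha)=0$ play no role, and the other roots form a root system. We discard the former, so that \emph{$k>0$ throughout}. The hyperplanes $\alpha^\perp$ are called mirrors.

Put $\Delta_k=\sum_jD_j^2$, $R_j=D_j(-\Delta_k)^{-1/2}$ and $R_\eta=\sum_j\eta_jR_j$. The heat maximal operator is $H^*f=\sup_{t>0}|e^{t\Delta_k}f|$. A \emph{Mihlin multiplier} is an operator $T_m=\mathcal F^{-1}m\mathcal F$, where $\mathcal F$ is the Dunkl transform and $|\partial^\beta m(\xi)|\le C_\beta|\xi|^{-|\beta|}$ for all $\beta$ and $\xi\neq0$. Each $R_\eta$ is a Mihlin multiplier.

A weight is an a.e.\ positive function $v\in L^1_{loc}(\om)$. We write $L^p_v=L^p(v\,d\om)$, $v(E)=\int_Ev\,d\om$ and $\av f_E=\om(E)^{-1}\int_Ef\,d\om$. The Muckenhoupt class defined by these averages over Euclidean balls is denoted by $A^p(\om)$. Norm inequalities are understood for bounded functions with compact support.

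The unweighted theory is well developed. The $L^p$ bounds for $R_j$ are due to Thangavelu and Xu \cite{TX} in a one-dimensional case and to Amri and Sifi \cite{AS} in general. Dziuba\'nski and Hejna \cite{DH1} treated multipliers. Commutators with BMO functions were studied in \cite{HLLW,DH4}. The weighted results known to us in dimension $n\ge2$ give sufficient conditions for $G$-invariant weights; see for instance \cite{MP}. For the related Bessel operator on the half line, the Riesz weights were characterized by Andersen and Kerman \cite{AK}, and the corresponding commutators were treated recently in \cite{LLWW}. We know of no earlier answer, for general $G$, to the following questions.
\begin{itemize}
\item Question 1: For exactly which weights are the Dunkl Riesz transforms bounded? Do these weights work for every Mihlin multiplier?
\item Question 2: Are they the weights of the maximal operator?
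\item Question 3: For two such weights, which symbols give bounded commutators?
\end{itemize}

For a ball $B=B(x,r)$ and $\si\in\cT$ put
\[
\gamma(B,\si)=1+\frac{|x-\si x|}{r}.
\]

\begin{definition}\label{d:A}
Let $1\le p<\infty$ and $\theta\in\{1,2\}$. A weight $v$ belongs to $A^p_\theta(\om)$ if $v\in A^p(\om)$ and there is a constant $C$ such that
\begin{equation}\label{e:mirror}
v(\si B)\le C\,\gamma(B,\si)^{\theta p}\,v(B)\qquad\text{for all balls $B$ and all }\si\in\cT .
\end{equation}
\end{definition}

Invariant weights satisfy \eqref{e:mirror} trivially. We fix once and for all a unit vector $\eta$ lying on no mirror. Our main result answers Question 1.

\begin{theorem}\label{t:riesz}
Let $1\le p<\infty$ and let $v$ be a weight. The following are equivalent.
\begin{itemize}
\item[(i)] $v\in A^p_1(\om)$.
\item[(ii)] Every Mihlin multiplier is bounded from $L^p_v$ to $L^{p,\infty}_v$.
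\item[(iii)] $R_1,\dots,R_n$ are bounded from $L^p_v$ to $L^{p,\infty}_v$.
\item[(iv)] $R_\eta$ is bounded from $L^p_v$ to $L^{p,\infty}_v$.
\end{itemize}
If $p>1$, then $L^{p,\infty}_v$ may be replaced by $L^p_v$ in each statement.
\end{theorem}

The maximal operator requires a different exponent.

\begin{theorem}\label{t:max}
Let $1\le p<\infty$ and let $v$ be a weight. Then $H^*$ is bounded from $L^p_v$ to $L^{p,\infty}_v$ if and only if $v\in A^p_2(\om)$. If $p>1$, this is also equivalent to the boundedness of $H^*$ on $L^p_v$.
\end{theorem}

We turn to Question 3. Given weights $\mu,\lambda$ and $b\in L^1_{loc}(\om)$, put $\nu=\mu^{1/p}\lambda^{-1/p}$ and
\begin{align*}
\|b\|_{\BMO_\nu}&=\sup_B\frac1{\nu(B)}\int_B|b-\av b_B|\,d\om,\\
\|b\|_{\BMO_{\mu,\lambda}}&=\|b\|_{\BMO_\nu}+\sup_{B,\ \si\in\cT}\frac{|\av b_B-\av b_{\si B}|}{\gamma(B,\si)}\Big(\frac{\lambda(B)}{\mu(\si B)}\Big)^{1/p}.
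\end{align*}
By Theorem \ref{t:riesz} with $v=1$, each $T_m$ extends to $L^1(\om)$. Hence $[b,T_m]f=bT_mf-T_m(bf)$ is defined for bounded $f$ with compact support.

\begin{theorem}\label{t:comm}
Let $1<p<\infty$, $\mu,\lambda\in A^p_1(\om)$ and $b\in L^1_{loc}(\om)$. With constants independent of $b$,
\[
c\|b\|_{\BMO_{\mu,\lambda}}\le\big\|[b,R_\eta]:L^p_\mu\to L^p_\lambda\big\|\le C\|b\|_{\BMO_{\mu,\lambda}} .
\]
The upper bound holds for every Mihlin multiplier in place of $R_\eta$.
\end{theorem}

For $G$-invariant $b$ the second term of the norm vanishes, and we recover Bloom's condition. In general none of the conditions involving mirror images can be dropped.

\begin{theorem}\label{t:ex}
Let $n\ge2$, $\Phi\ne\emptyset$ and $1<p<\infty$.
\begin{itemize}
\item[(a)] $A^p_1(\om)\subsetneq A^p_2(\om)$. If $n\ge3$, then also $A^p_2(\om)\subsetneq A^p(\om)$.
\item[(b)] There is $v\in A^p_1(\om)$ such that $v^{1+\epsilon}\notin A^p_1(\om)$ for all $\epsilon>0$, and such that $[b,R_\eta]$ is unbounded on $L^p_v$ for some $b$ in the unweighted space $\BMO(\om)$.
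\item[(c)] There are $G$-invariant $\mu,\lambda\in A^p(\om)$ and $b\in\BMO_\nu\cap C_c^\infty$ such that $[b,R_\eta]$ is unbounded from $L^p_\mu$ to $L^p_\lambda$.
\end{itemize}
\end{theorem}

We do not track the dependence of the constants on the weights, or the number of derivatives of $m$ that are used.

\subsection{Structure and Main Methods}

Our starting point is the work of Duong, Holmes, Li, Wick and Yang \cite{DHLWY} on the reflection Neumann Laplacian. They cut $\R^n$ along the mirror, treat the two sides of a function and of a weight as separate objects, and reduce each side to the classical theory. The resulting weights are $A^p$ on each side, with no relation between the sides.

We cut along all mirrors and write $T_m=\sum_{\mathcal C,\mathcal C'}\one_{\mathcal C}T_m\one_{\mathcal C'}$, where the sum is over pairs of chambers. In unweighted Dunkl analysis this decomposition appears as ``chamber lifting'' in \cite{HLLSW,CLWW}. The blocks with $\mathcal C=\mathcal C'$ are covered by the classical theory, as in \cite{DHLWY}. The other blocks vanish for the Neumann Laplacian, and here they produce \eqref{e:mirror}. Their treatment has two parts.

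(1) \emph{A kernel estimate.} Condition \eqref{e:mirror} allows the weight to lose one factor $\gamma$ at each reflection, so the kernel must gain a product of such factors. Dziuba\'nski and Hejna obtained one factor for non-radial kernels \cite{DH3}, and a product of a different form for the heat kernel \cite{DH2}. We iterate a commutation identity, as they did for the heat kernel, and compare the outcome with a weighted word length on $G$. The comparison is Lemma \ref{l:Gamma}(e), and the resulting bound for arbitrary Schwartz multipliers is Theorem \ref{t:kernel}.

(2) \emph{A stopping time.} The weight may use up the whole gain, so the scales cannot be summed one at a time. We freeze the relevant averages along a sparse family, as in the treatment of weighted BMO in \cite[Section 4.1]{DHLWY}, and sum the remaining coefficients by a Carleson packing estimate. Arguments of this kind for potential operators go back to \cite{SW,P}, and for commutators to \cite{LOR1}.

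The lower bound in Theorem \ref{t:comm} uses the median method of \cite{LOR2,Hy}.

Section \ref{s:pre} collects known results. Section \ref{s:weights} introduces the word length and relates it to $A^p_\theta(\om)$. Parts (1) and (2) are carried out in Sections \ref{s:kernel} and \ref{s:sparse}. Theorems \ref{t:riesz} and \ref{t:max} are proved in Section \ref{s:proofs}, Theorem \ref{t:comm} in Section \ref{s:comm}, and Theorem \ref{t:ex} in Section \ref{s:ex}.

\section{Preliminaries}\label{s:pre}

Implicit constants may depend on $n,\Phi,k,p,\eta$, on the Mihlin constants of $m$, and on the constants in the conditions imposed on the weights. The identity of $G$ is $e$.

\subsection{The Dunkl Laplacian}

For the facts in this subsection see \cite{R,ADH}. Put $N=n+\sum_{\alpha\in\Phi}k(\alpha)$ and $V(x,r)=\om(B(x,r))$. Then
\begin{equation}\label{e:V}
V(x,r)\approx r^n\prod_{\alpha\in\Phi}(|\av{\alpha,x}|+r)^{k(\alpha)} .
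\end{equation}
Hence $(r/s)^n\ls V(x,r)/V(x,s)\ls(r/s)^N$ for $s\le r$. Also, on any cube $Q$ the density of $\om$ is at most $C\om(Q)/|Q|$.

The chambers are the components of the complement of the mirrors, and $G$ permutes them simply transitively. Let $d(x,y)=\min_{g\in G}|x-gy|$. We have $d(x,y)=|x-y|$ exactly when $x$ and $y$ lie in the closure of a common chamber, that is, when no mirror strictly separates them. Since $\om$ is invariant,
\begin{equation}\label{e:VV}
V(x,r)\ls(1+d(x,y)/r)^NV(y,r).
\end{equation}

The Dunkl kernel $E$ is symmetric and entire. For real $x,\xi$ it satisfies
\[
D_j^\xi E(ix,\xi)=ix_jE(ix,\xi),\qquad E(igx,g\xi)=E(ix,\xi),\qquad E(irx,\xi)=E(ix,r\xi),
\]
as well as $\overline{E(ix,\xi)}=E(-ix,\xi)$ and $|\partial_\xi^\beta E(ix,\xi)|\le|x|^{|\beta|}$. The $D_j$ are skew-symmetric with respect to $\om$. The Dunkl transform $\mathcal Ff(\xi)=c_k^{-1}\int f(x)E(-ix,\xi)\,d\om(x)$ is unitary on $L^2(\om)$. For a Schwartz function $m$, the operator $T_m$ has the kernel
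\[
K_m(x,y)=c_k^{-2}\int m(\xi)E(ix,\xi)E(-iy,\xi)\,d\om(\xi)
\]
with respect to $\om$, and $K_{m(r\cdot)}(x,y)=r^{-N}K_m(x/r,y/r)$.

\subsection{The Heat Kernel}

The heat kernel $h_t$ is $K_m$ with $m=e^{-t|\xi|^2}$. It is positive and symmetric. By \cite[Theorem 4.1]{ADH},
\begin{equation}\label{e:diag}
h_t(x,x)+t\,\big|\partial_{x_j}\partial_{y_j}h_t(x,y)\big|_{y=x}\ls V(x,\sqrt t)^{-1}.
\end{equation}
Call $y_0,\dots,y_l$ a \emph{chain} for $(x,y)$ if $0\le l\le2|G|$, $y_0=y$, each $y_{i+1}$ is the image of $y_i$ under an element of $\cT$, and $|x-y_l|=d(x,y)$. Put
\[
\Lambda(x,y,t)=\sum_{\rm chains}\ \prod_{0\le i<l}\Big(1+\frac{|x-y_i|}{\sqrt t}\Big)^{-2}.
\]

\begin{theorem}[\cite{DH2}]\label{t:DH}
There are $c_1,c_2>0$ such that for all $x,y\in\R^n$ and $t>0$,
\[
e^{-c_1d(x,y)^2/t}\Lambda(x,y,t)\ls V(x,\sqrt t)\,h_t(x,y)\ls e^{-c_2d(x,y)^2/t}\Lambda(x,y,t).
\]
\end{theorem}

We need the following case of the lower bound. If $g\in\cT\cup\{e\}$, $|gx-y|\le5r$ and $r^2\le t\le4r^2$, then
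\begin{equation}\label{e:heatlow}
h_t(x,y)\gs V(x,r)^{-1}(1+|x-gx|/r)^{-2}.
\end{equation}
To see this, first pass from $y$ to $gy$, which is within $5r$ of $x$. Then keep reflecting in a mirror that strictly separates the current point from $x$. Each such step decreases the distance to $x$, so there are fewer than $|G|$ of them. This one chain gives \eqref{e:heatlow}.

\subsection{Classical Weighted Theory}

Let $M$ be the uncentered maximal operator with respect to $\om$ and Euclidean balls. For $p>1$ and $v\in A^p(\om)$, it is bounded on $L^p_v$, and $v'=v^{1-p'}\in A^{p'}(\om)$. For $p=1$ it is of weak type. For $1\le p<\infty$, the condition $v\in A^p(\om)$ is equivalent to
\begin{equation}\label{e:Ap}
\av f_B^p\,v(B)\ls\int_Bf^pv\,d\om\qquad\text{for all balls $B$ and all bounded }f\ge0 .
\end{equation}
Balls may be replaced by cubes. In particular $v\,d\om$ is doubling, and $v(B)\ls v(E)$ if $E\subset B$ and $\om(B)\ls\om(E)$. We put $A^\infty(\om)=\bigcup_pA^p(\om)$.

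Let $p>1$ and $\mu,\lambda\in A^p(\om)$. H\"older's inequality gives $\av\nu_B\ls(\mu(B)/\lambda(B))^{1/p}$ and $\av{\nu^{-1}}_B\ls(\lambda(B)/\mu(B))^{1/p}$. Since $\av\nu_B\av{\nu^{-1}}_B\ge1$, it follows that
\begin{equation}\label{e:nu}
\nu\in A^2(\om),\qquad\av\nu_B\approx\big(\mu(B)/\lambda(B)\big)^{1/p}.
\end{equation}

Let $\mathcal C$ be a chamber and let $B$ be centered in $\overline{\mathcal C}$. Then $g^{-1}(B\cap g\mathcal C)\subset B\cap\mathcal C$ for all $g$, so $\om(B)\le|G|\,\om(B\cap\mathcal C)$. Thus $(\overline{\mathcal C},|\cdot|,\om)$ is a space of homogeneous type, and $A^p(\om)$ and $\BMO_\nu$ restrict to the corresponding classes on it. The theory on such spaces gives the next proposition. See \cite{Lo} for the sparse domination behind (a), and \cite{DGKLWY} for (b).

\begin{prop}\label{p:classical}
Let $T$ be a Calder\'on--Zygmund operator on $(\overline{\mathcal C},|\cdot|,\om)$. That is, $T$ is bounded on $L^2$ and is given off the support by a kernel with the standard size and H\"older estimates.
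\begin{itemize}
\item[(a)] If $v\in A^p(\om)$, then $T$ is bounded on $L^p_v(\mathcal C)$ when $p>1$, and of weak type when $p=1$.
\item[(b)] If $p>1$ and $\mu,\lambda\in A^p(\om)$, then $\|[b,T]:L^p_\mu(\mathcal C)\to L^p_\lambda(\mathcal C)\|\ls\|b\|_{\BMO_\nu}$.
\end{itemize}
\end{prop}

For $p=1$ we also use $A^\infty$ extrapolation.

\begin{prop}[\cite{CMP}]\label{p:extra}
Suppose that a family of pairs $(F_1,F_2)$ of nonnegative functions satisfies $\|F_1\|_{L^1_w}\ls\|F_2\|_{L^1_w}$ for every $w\in A^\infty(\om)$. Then $\|F_1\|_{L^{1,\infty}_w}\ls\|F_2\|_{L^{1,\infty}_w}$ for every $w\in A^\infty(\om)$.
\end{prop}

This is stated in \cite{CMP} for Lebesgue measure. The two statements are the same: the density of $\om$ is a classical $A^\infty$ weight by \eqref{e:V}, so the measures $w\,d\om$ are exactly the classical $A^\infty$ measures.

\section{Muckenhoupt weights associated with the Dunkl Laplacian}\label{s:weights}

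\subsection{A Weighted Word Length}

For $x\in\R^n$, $r>0$ and $g\in G$ define
\[
\Ga_r(x,g)=\min\Big\{\prod_{i=1}^l\Big(1+\frac{|x-\si_ix|}{r}\Big):\ g=\si_1\cdots\si_l,\ \ \si_i\in\cT\Big\},
\]
so that $\Ga_r(x,e)=1$. For $B=B(x,r)$ we write $\Ga(B,g)=\Ga_r(x,g)$. Consecutive factors with product $e$ can be deleted, so the minimum is attained with $l<|G|$. We call such a factorization \emph{optimal}.

\begin{lemma}\label{l:Gamma}
Let $u=|x-gx|$ and $0<s\le r$.
\begin{itemize}
\item[(a)] $\Ga_r(x,g_1g_2)\le\Ga_r(x,g_1)\Ga_r(x,g_2)$ and $\Ga_r(x,g)\le\Ga_s(x,g)$.
\item[(b)] If $|x-x'|\ls r$ and $r'\approx r$, then $\Ga_{r'}(x',g)\approx\Ga_r(x,g)$.
\item[(c)] $\displaystyle\frac{\Ga_r(x,g)}{\Ga_s(x,g)}\le|G|\,\frac{1+u/r}{1+u/s}$.
\item[(d)] If $g$ is a product of $l$ elements of $\cT$, then $\Ga_r(x,g)\ls(1+u/r)^{\min(l,n)}$.
\item[(e)] For every $\si\in\cT$, $\ \Ga_r(x,g)\ls(1+u/r)\,\Ga_r(x,\si g)$.
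\end{itemize}
\end{lemma}

The point of (e) is that the factor $1+u/r$ does not depend on $|x-\si x|$, which may be much larger than $u$.

\begin{proof}
Parts (a) and (b) follow from the definition and the bound $l<|G|$. We shall use the triangle inequality in the form $|x-g_1g_2x|\le|x-g_1x|+|x-g_2x|$.

(c) We may assume $g\neq e$. Take an optimal factorization at scale $s$. One of its factors has $|x-\si_ix|\ge u/|G|$. The function $a\mapsto(1+a/r)/(1+a/s)$ is nonincreasing and at most $1$. Using the same factorization at scale $r$, we bound the quotient by the value of this function at $u/|G|$. This gives (c).

(d) Let $\Fix g=\ker(g-1)$. By Carter's lemma \cite{Ca}, $g$ is a product of at most $\operatorname{codim}\Fix g$ elements of $\cT$ whose mirrors contain $\Fix g$. We recall the argument, which applies to every finite reflection group. The pointwise stabilizer of $\Fix g$ is generated by the $\si_\alpha$ that it contains \cite[Section 1.12]{Hu}. So if $g\ne e$, there is a root $\alpha\in(\Fix g)^\perp=\operatorname{im}(g-1)$, say $\alpha=gz-z$. Since $|gz|=|z|$, we have $\si_\alpha gz=z$. Hence $\Fix(\si_\alpha g)\supsetneq\Fix g$, and induction on the codimension applies.

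Each of these reflections moves $x$ by at most $2\dist(x,\Fix g)\ls u$. Since $\operatorname{codim}\Fix g\le\min(l,n)$, (d) follows.

(e) Put $L=1+u/r$ and take an optimal factorization $\si g=\si_1\cdots\si_l$. Call $\si_i$ \emph{short} if $1+|x-\si_ix|/r\le L$, and let $j$ be the number of $\si_i$ that are not short. In the word $g=\si\si_1\cdots\si_l$, move the short factors to the right by the rule $\si'\si''=(\si'\si''\si')\si'$. This leaves them unchanged and conjugates the other factors. We get $g=g_1g_2$, where $g_2$ is the product of the short factors and $g_1$ is a product of $j+1$ elements of $\cT$. Now
\[
|x-g_1x|\le|x-gx|+|x-g_2^{-1}x|\ls Lr .
\]
By (a) and (d),
\[
\Ga_r(x,g)\ls L^{j+1}\prod_{\si_i\ \rm short}\Big(1+\frac{|x-\si_ix|}r\Big)\le L\,\Ga_r(x,\si g).\qedhere
\]
\end{proof}

\subsection{From Reflections to the Whole Group}

\begin{lemma}\label{l:chain}
Let $B$ be a ball and $g\in G$.
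\begin{itemize}
\item[(a)] If $v\in A^p_\theta(\om)$, then $v(B)\ls\Ga(B,g)^{\theta p}\,v(gB)$.
\item[(b)] If $\mu,\lambda\in A^p_1(\om)$, then
\[
|\av b_B-\av b_{gB}|\ls\|b\|_{\BMO_{\mu,\lambda}}\,\Ga(B,g)\big(\mu(gB)/\lambda(B)\big)^{1/p}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Take an optimal factorization $g=\si_1\cdots\si_l$. Put $g_i=\si_1\cdots\si_i$, $B_i=g_iB$ and $\gamma_i=\gamma(B,\si_i)$. The reflection $\si_i'=g_{i-1}\si_ig_{i-1}^{-1}$ exchanges $B_{i-1}$ and $B_i$, and $\gamma(B_{i-1},\si_i')=\gamma(B_i,\si_i')=\gamma_i$. Applying \eqref{e:mirror} $l$ times gives (a). In the same way,
\[
\lambda(B)\ls\lambda(B_{i-1})\prod_{j<i}\gamma_j^p,\qquad\mu(B_i)\ls\mu(gB)\prod_{j>i}\gamma_j^p .
\]
Insert these bounds in $|\av b_{B_{i-1}}-\av b_{B_i}|\le\|b\|_{\BMO_{\mu,\lambda}}\gamma_i\,(\mu(B_i)/\lambda(B_{i-1}))^{1/p}$ and sum over $i$. This gives (b).
\end{proof}

\section{Kernels of Dunkl multipliers}\label{s:kernel}

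\subsection{Schwartz Multipliers}

Put $\|m\|_J=\max_{|\beta|\le J}\sup_\xi(1+|\xi|)^J|\partial^\beta m(\xi)|$.

\begin{theorem}\label{t:kernel}
For every $A>0$ there is $J$ with the following property. If $m$ is a Schwartz function, $r>0$, $g\in G$, and $x,z$ lie in the closure of the same chamber, then
\[
|K_{m(r\cdot)}(x,gz)|\le\frac{C_A\|m\|_J}{V(x,r)\,\Ga_r(x,g)}\Big(1+\frac{|x-z|}r\Big)^{-A}.
\]
\end{theorem}

\begin{proof}
By scaling we may take $r=1$.

\emph{Step 1: a bound without decay.} Fix an integer $J_0>N+2$. We have $(1+|\xi|)^{-J_0}\ls\sum_{j\ge0}2^{-jJ_0}e^{-4^{-j}|\xi|^2}$. So \eqref{e:diag} gives
\[
\int\frac{|E(ix,\xi)|^2+|\nabla_xE(ix,\xi)|^2}{(1+|\xi|)^{J_0}}\,d\om(\xi)\ls\sum_{j\ge0}\frac{2^{-jJ_0}4^j}{V(x,2^{-j})}\ls\frac1{V(x,1)} .
\]
By the Cauchy--Schwarz inequality and \eqref{e:VV}, for all $x,y$,
\begin{equation}\label{e:base}
|K_m(x,y)|+|\nabla_yK_m(x,y)|\ls\|m\|_{J_0}\frac{(1+d(x,y))^{N/2}}{V(x,1)} .
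\end{equation}

\emph{Step 2: the commutation identity.} Let
\[
m_\alpha(\xi)=\frac{m(\xi)-m(\si_\alpha\xi)}{\av{\alpha,\xi}}=\int_0^1\av{\alpha,\nabla m(\xi-s\av{\alpha,\xi}\alpha)}\,ds .
\]
Using the first expression where $|\av{\alpha,\xi}|\ge1$ and the second elsewhere, we get $\|m_\alpha\|_J\le C_J\|m\|_{J+1}$. The product rule for Dunkl operators reads
\[
D_j(mF)=mD_jF+(\partial_jm)F+\sum_{\alpha\in\Phi_+}k(\alpha)\alpha_j\,m_\alpha\cdot(F\circ\si_\alpha).
\]
In the integral for $ix_jK_m(x,y)$, write $ix_jE(ix,\xi)=D_j^\xi E(ix,\xi)$, integrate by parts, and apply this rule with $F=E(-iy,\cdot)$. The result is (compare \cite{DH3})
\begin{equation}\label{e:ident}
-i(x_j-y_j)K_m(x,y)=K_{\partial_jm}(x,y)+\sum_{\alpha\in\Phi_+}k(\alpha)\alpha_j\,K_{m_\alpha}(x,\si_\alpha y).
\end{equation}

\emph{Step 3: iteration.} Fix $x,z$ and let $d=|x-z|=d(x,z)$. For $g\in G$ put
\[
L(g)=1+|x-gz|,\qquad F_J(g)=\sup\{|K_m(x,gz)|:\ m\text{ Schwartz},\ \|m\|_J\le1\}.
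\]
Since $d\le|x-gz|$, we have
\begin{equation}\label{e:L}
1+d\le L(g),\qquad1+|x-gx|\le2L(g).
\end{equation}
By \eqref{e:ident},
\[
L(g)F_{J+1}(g)\le C_J\max_{\si\in\cT\cup\{e\}}F_J(\si g).
\]
Let $A'\ge A+N/2$ be an integer and let $I=|G|(n+A')$. We apply the last inequality $I$ times and then use \eqref{e:base}. This produces $g_0=g,g_1,\dots,g_I$ with $g_{i+1}g_i^{-1}\in\cT\cup\{e\}$ and
\begin{equation}\label{e:iter}
F_{J_0+I}(g)\prod_{0\le i<I}L(g_i)\ls\frac{(1+d)^{N/2}}{V(x,1)} .
\end{equation}
Some element of $G$ occurs at least $n+A'$ times among $g_0,\dots,g_{I-1}$. Let $q$ be the index of its first occurrence. By \eqref{e:L} and parts (e) and (d) of Lemma \ref{l:Gamma},
\[
\Ga_1(x,g)\ls\Ga_1(x,g_q)\prod_{i<q}L(g_i)\ls L(g_q)^n\prod_{i<q}L(g_i)\le(1+d)^{-A'}\prod_{i<I}L(g_i).
\]
Together with \eqref{e:iter}, this proves the theorem with $J=J_0+I$.
\end{proof}

\subsection{Mihlin Multipliers}

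From now on, sums over $r$ and $s$ run through the powers of $2$. A Mihlin symbol can be written as $m(\xi)=\sum_rm_r(r\xi)$ for $\xi\ne0$, where $\{m_r\}$ is bounded in the Schwartz space and the partial sums are uniformly bounded. A smooth dyadic partition of unity gives one such decomposition. Let $K^r=K_{m_r(r\cdot)}$ and $K=\sum_rK^r$. The partial sums of the corresponding operators converge to $T_m$ strongly on $L^2(\om)$.

\begin{prop}\label{p:mihlin}
If $x\ne z$ lie in the closure of a chamber $\mathcal C$ and $g\in G$, then
\begin{equation}\label{e:Ksum}
\sum_r|K^r(x,gz)|\ls\sum_{r\ge|x-z|}\frac1{V(x,r)\,\Ga_r(x,g)} .
\end{equation}
Moreover, $\one_{\mathcal C}T_m\one_{\mathcal C}$ is a Calder\'on--Zygmund operator on $(\overline{\mathcal C},|\cdot|,\om)$ with kernel $K$.
\end{prop}

\begin{proof}
Let $d=|x-z|$, and let $s$ be the power of $2$ in $[d,2d)$. Apply Theorem \ref{t:kernel} with $A=N+1$. The terms with $r\ge d$ are as required. For $r<d$ we have $\Ga_r\ge\Ga_s$, so the term is at most $C(r/s)V(x,s)^{-1}\Ga_s(x,g)^{-1}$. This proves \eqref{e:Ksum}.

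Taking $g=e$ gives $\sum_r|K^r(x,z)|\ls V(x,d)^{-1}$. This is the size estimate, and it also shows that $K$ represents $\one_{\mathcal C}T_m\one_{\mathcal C}$ off the support. Now let $z'\in\overline{\mathcal C}$ with $|z-z'|\le d/2$. By Theorem \ref{t:kernel} and the rescaled form of \eqref{e:base},
\[
V(x,r)|K^r(x,z)-K^r(x,z')|\ls\min\Big\{(1+d/r)^{-A},\ \frac{|z-z'|}r(1+d/r)^{N/2}\Big\}.
\]
Take the geometric mean, with $A$ large, and sum over $r$. We obtain
\[
|K(x,z)-K(x,z')|\ls(|z-z'|/d)^{1/2}\,V(x,d)^{-1}.
\]
The estimate in the first variable follows by passing to the adjoint $T_{\overline m}$.
\end{proof}

\subsection{The Riesz Kernels}

The symbol of $R_\eta$ is $i\av{\eta,\xi}/|\xi|$. For it we use the decomposition with $m_r(\xi)=\pi^{-1/2}\int_1^4i\av{\eta,\xi}e^{-t|\xi|^2}t^{-1/2}\,dt$ for every $r$. By \eqref{e:ident}, the multiplier $i\xi_je^{-t|\xi|^2}$ has kernel $(y_j-x_j)h_t(x,y)/(2t)$. Hence in this case $K$ is
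\begin{equation}\label{e:Rker}
R_\eta(x,y)=\frac{\av{\eta,y-x}}{2\sqrt\pi}\int_0^\infty h_t(x,y)\,\frac{dt}{t^{3/2}} .
\end{equation}
This kernel is antisymmetric. Each $K^r$ is real, so $R_\eta$ preserves real functions.

\begin{lemma}\label{l:nondeg}
Let $B=B(x_0,r)$, $g\in\cT\cup\{e\}$ and $\gamma=1+|x_0-gx_0|/r$. There are a sign $\varepsilon$ and a ball $\widetilde B\subset4(gB)$ of radius $r$, at positive distance from $B$, such that
\[
\varepsilon R_\eta(x,y)\gs\frac1{\gamma\,\om(B)}\qquad\text{for }x\in B,\ y\in\widetilde B .
\]
\end{lemma}

\begin{proof}
Choose $\varepsilon$ with $\varepsilon\av{\eta,gx_0-x_0}\ge0$, and let $\widetilde B=gB+3\varepsilon r\eta$. The vector $gx_0-x_0$ is zero or parallel to a root, and $\eta$ is orthogonal to no root. So for $x\in B$ and $y\in\widetilde B$,
\[
\varepsilon\av{\eta,y-x}\ge|\av{\eta,gx_0-x_0}|+r\gs\gamma r .
\]
Also $|gx-y|\le5r$. By \eqref{e:heatlow}, the integral in \eqref{e:Rker} is at least $c\,r^{-1}\gamma^{-2}\om(B)^{-1}$.
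\end{proof}

\section{Sparse bounds between different chambers}\label{s:sparse}

In this section we fix $g\in G\setminus\{e\}$ and $\theta\in\{1,2\}$, and write $f^g=f\circ g$. For a standard dyadic cube $Q$ of side $\ell(Q)$, let $B_Q\supset3Q$ be the concentric ball of radius $2\sqrt n\,\ell(Q)$. For $f\ge0$ define
\[
a_Q=\Ga(B_Q,g)^{-\theta},\qquad
\mathcal P_{g,\theta}f=\sum_Qa_Q\av{f^g}_{3Q}\one_Q,\qquad
\mathcal M_{g,\theta}f=\sup_Qa_Q\av{f^g}_{3Q}\one_Q .
\]
By Lemma \ref{l:Gamma}(b), $a_Q\approx\Ga_{\ell(Q)}(x,g)^{-\theta}$ for $x\in Q$. By Lemma \ref{l:chain}(a) and doubling,
\begin{equation}\label{e:aQ}
a_Q\ls\big(v^g(Q)/v(Q)\big)^{1/p}\qquad\text{if }v\in A^p_\theta(\om).
\end{equation}
Every finite family of dyadic cubes is contained in $2^n$ dyadic cubes. So, to bound a sum of nonnegative terms over all $Q$, it suffices to bound the sum over the subcubes of one dyadic cube $Q_0$, uniformly in $Q_0$.

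\subsection{Packing and Stopping}

\begin{lemma}\label{l:pack}
For every dyadic cube $P$ we have $\sum_{Q\subset P}a_Q\,\om(Q)\ls a_P\,\om(P)$.
\end{lemma}

\begin{proof}
Let $\ell=\ell(P)$, $x\in P$ and $u=|x-gx|$. Since $\theta\ge1$, Lemma \ref{l:Gamma}(a),(c) gives
\[
\sum_{x\in Q\subset P}\frac{a_Q}{a_P}\ls\sum_{s\le\ell}\frac{1+u/\ell}{1+u/s}\ls1+\log^+\frac\ell u .
\]
As $g\ne e$, there is a hyperplane $H\supset\Fix g$, and $u\gs\dist(x,H)$. Hence the Lebesgue integral of the right side over $P$ is at most $C|P|$. The density of $\om$ on $P$ is at most $C\om(P)/|P|$, and the lemma follows.
\end{proof}

A family $\cS$ of cubes is \emph{sparse} if there are pairwise disjoint sets $E_P\subset P$, $P\in\cS$, with $\om(E_P)\ge\om(P)/2$.

\begin{lemma}\label{l:stop}
Suppose that to each dyadic $P\subset Q_0$ we attach at most four nonnegative locally integrable functions. Then there is a sparse family $\cS$ of dyadic subcubes of $Q_0$, containing $Q_0$, with the following property. If $P$ is the smallest cube of $\cS$ containing $Q$, then $\av F_{3Q}\ls\av F_{3P}$ for every $F$ attached to $P$.
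\end{lemma}

\begin{proof}
Start with $Q_0$. Given a selected cube $P$, select the maximal dyadic $Q\subset P$ such that $\av F_{3Q}>C_0\av F_{3P}$ for some $F$ attached to $P$. On such a cube $M(F\one_{3P})\ge cC_0\av F_{3P}$. If $C_0$ is large, the weak type of $M$ shows that these cubes have total measure at most $\om(P)/2$. Let $E_P$ be their complement in $P$, and repeat the construction in each of them.
\end{proof}

Attach the same two functions $F_1,F_2$ to every cube, group the cubes $Q$ according to $P$, and use Lemma \ref{l:pack}. We obtain a sparse family $\cS$ with
\begin{equation}\label{e:sparse}
\sum_{Q\subset Q_0}a_Q\av{F_1}_{3Q}\av{F_2}_{3Q}\,\om(Q)\ls\sum_{P\in\cS}a_P\av{F_1}_{3P}\av{F_2}_{3P}\,\om(P).
\end{equation}

\subsection{Weighted Estimates}

\begin{lemma}\label{l:form}
Let $p>1$ and $v_1,v_2\in A^p(\om)$. Let $\cS$ be sparse, and suppose that $0\le c_P\ls(v_1^g(P)/v_2(P))^{1/p}$ for $P\in\cS$. Then for $f,\varphi\ge0$,
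\[
\sum_{P\in\cS}c_P\av{f^g}_{3P}\av\varphi_{3P}\,\om(P)\ls\|f\|_{L^p_{v_1}}\|\varphi\|_{L^{p'}_{v_2'}} .
\]
\end{lemma}

\begin{proof}
We have $\om(P)\le v_2(P)^{1/p}v_2'(P)^{1/p'}$. Since $v_1^g\in A^p(\om)$ and $v_2'\in A^{p'}(\om)$, it follows that $c_P\,\om(P)\ls v_1^g(E_P)^{1/p}v_2'(E_P)^{1/p'}$. By H\"older's inequality the sum is at most
\[
C\Big(\sum_P\av{f^g}_{3P}^p\,v_1^g(E_P)\Big)^{1/p}\Big(\sum_P\av\varphi_{3P}^{p'}\,v_2'(E_P)\Big)^{1/p'}
\ls\|M(f^g)\|_{L^p_{v_1^g}}\|M\varphi\|_{L^{p'}_{v_2'}} .
\]
The weighted maximal theorem and the invariance of $\om$ finish the proof.
\end{proof}

\begin{prop}\label{p:P}
Let $v\in A^p_\theta(\om)$. If $p>1$, then $\mathcal P_{g,\theta}$ is bounded on $L^p_v$. If $p=1$, it is bounded from $L^1_v$ to $L^{1,\infty}_v$.
\end{prop}

\begin{proof}
For $p>1$, pair $\mathcal P_{g,\theta}f$ with $\varphi\ge0$. Then apply \eqref{e:sparse}, \eqref{e:aQ} and Lemma \ref{l:form} with $v_1=v_2=v$.

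Let $p=1$. For $w\in A^\infty(\om)$ we have $\av w_{3P}\,\om(P)\ls w(E_P)$. So \eqref{e:sparse} gives
\[
\sum_{Q\subset Q_0}a_Q\av{f^g}_{3Q}\,w(Q)\ls\sum_{P\in\cS}a_P\av{f^g}_{3P}\,w(E_P)\le\|\mathcal M_{g,\theta}f\|_{L^1_w}.
\]
Thus $\|\mathcal P_{g,\theta}f\|_{L^1_w}\ls\|\mathcal M_{g,\theta}f\|_{L^1_w}$. By Proposition \ref{p:extra}, it remains to prove the weak type of $\mathcal M_{g,\theta}$.

If $a_Q\av{f^g}_{3Q}>\tau$, then by \eqref{e:aQ}, doubling and \eqref{e:Ap},
\[
\tau\,v(3Q)\ls\av{f^g}_{3Q}\,v^g(3Q)\ls\int_{3Q}f^gv^g\,d\om .
\]
From any finite family of such cubes $3Q$, choose a disjoint subfamily whose triples cover the family. Summing over the subfamily and using doubling, we get $\tau\,v(\{\mathcal M_{g,\theta}f>\tau\})\ls\|f\|_{L^1_v}$.
\end{proof}

\section{Proofs of Theorems \ref{t:riesz} and \ref{t:max}}\label{s:proofs}

\begin{proof}[\bf Proof of Theorem \ref{t:riesz}]
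Clearly (ii) implies (iii), and (iii) implies (iv).

\medskip
{\bf Sufficiency.} Assume (i). Write
\begin{equation}\label{e:split}
T_m=\sum_{\mathcal C}\one_{\mathcal C}T_m\one_{\mathcal C}+\sum_{g\ne e}T_m^g,\qquad T_m^g=\sum_{\mathcal C}\one_{\mathcal C}T_m\one_{g\mathcal C}.
\end{equation}
The first sum is handled by Propositions \ref{p:mihlin} and \ref{p:classical}(a). For $x\in\mathcal C$ and $g\ne e$, \eqref{e:Ksum} gives
\[
\sum_r\int_{\mathcal C}|K^r(x,gz)|\,|f(gz)|\,d\om(z)\ls\mathcal P_{g,1}|f|(x).
\]
For $f\in L^2(\om)$ the right side is finite a.e., by Proposition \ref{p:P} with $v=1$. Therefore, for a.e.\ $x\in\mathcal C$,
\begin{equation}\label{e:off}
T_m^gf(x)=\int_{\mathcal C}K(x,gz)f(gz)\,d\om(z),\qquad|T_m^gf(x)|\ls\mathcal P_{g,1}|f|(x).
\end{equation}
Now Proposition \ref{p:P} gives (ii), with strong type when $p>1$.

The case $p=1$, $v=1$ shows that all the blocks extend continuously from $L^1(\om)$ to $L^{1,\infty}(\om)$, and that $\mathcal P_{g,1}|f|<\infty$ a.e.\ for $f\in L^1(\om)$. By truncation and dominated convergence, \eqref{e:off} holds for such $f$. Adding the blocks, we have for compactly supported $f\in L^1(\om)$
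\begin{equation}\label{e:rep}
T_mf(x)=\int K(x,y)f(y)\,d\om(y)\qquad\text{for a.e. }x\notin\operatorname{supp}f .
\end{equation}
Here the orbit of $x$ is allowed to meet the support of $f$.

\medskip
{\bf Necessity.} Assume (iv), and let $B,g,\gamma,\widetilde B$ be as in Lemma \ref{l:nondeg}. Let $f\ge0$ be bounded and supported in $B$. By \eqref{e:rep} and antisymmetry, $|R_\eta f|\gs\gamma^{-1}\av f_B$ a.e.\ on $\widetilde B$. Hence
\begin{equation}\label{e:test}
\av f_B^p\,v(\widetilde B)\ls\gamma^p\int_Bf^pv\,d\om .
\end{equation}
Similarly $|R_\eta\one_{\widetilde B}|\gs\gamma^{-1}$ a.e.\ on $B$, so $v(B)\ls\gamma^pv(\widetilde B)$.

For $g=e$ we have $\gamma=1$, and these two inequalities give \eqref{e:Ap}. Thus $v\in A^p(\om)$, and $v\,d\om$ is doubling. For $g=\si\in\cT$, doubling and \eqref{e:test} with $f=\one_B$ give
\[
v(\si B)\ls v(\widetilde B)\ls\gamma(B,\si)^p\,v(B).\qedhere
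\]
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:max}]
Let $x,z$ lie in the same open chamber and let $g\in G$. A chain for $(x,gz)$ has the form $y_i=g_iz$, with $g_0=g$, $g_{i+1}g_i^{-1}\in\cT$ and $g_l=e$. As in \eqref{e:L}, $|x-g_ix|\le2|x-y_i|$. So Lemma \ref{l:Gamma}(e) gives $\Ga_\rho(x,g)\ls\prod_{i<l}(1+|x-y_i|/\rho)$ for every $\rho>0$. By Theorem \ref{t:DH},
\[
h_{\rho^2}(x,gz)\ls\frac{e^{-c_2|x-z|^2/\rho^2}}{V(x,\rho)\,\Ga_\rho(x,g)^2}\ls\sum_{s\ge\rho}\frac\rho s\cdot\frac{\one_{\{|x-z|\le s\}}}{V(x,s)\,\Ga_s(x,g)^2}.
\]
Hence $H^*f\ls Mf+\sum_{g\ne e}\mathcal P_{g,2}|f|$ a.e. Sufficiency, with strong type for $p>1$, follows from Proposition \ref{p:P}.

Conversely, assume the weak type. Let $f\ge0$ be bounded and supported in $B=B(x_0,r)$. Let $g\in\cT\cup\{e\}$ and $\gamma=1+|x_0-gx_0|/r$. By \eqref{e:heatlow}, $H^*f\gs\gamma^{-2}\av f_B$ on $gB$, so
\[
\av f_B^p\,v(gB)\ls\gamma^{2p}\int_Bf^pv\,d\om .
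\]
The choice $g=e$ gives \eqref{e:Ap}. The choice $f=\one_B$ gives \eqref{e:mirror} with $\theta=2$.
\end{proof}

\section{Weighted BMO and proof of Theorem \ref{t:comm}}\label{s:comm}

We need a form of the weighted John--Nirenberg inequality. For Lebesgue measure it is contained in \cite[Section 4.1]{DHLWY} and in \cite{LOR1}.

\begin{lemma}\label{l:JN}
Let $\nu\in A^2(\om)$, let $P$ be a dyadic cube, and let $\varphi\ge0$. Then
\[
\big\langle|b-\av b_{B_P}|\,\varphi\big\rangle_{3P}\ls\|b\|_{\BMO_\nu}\av{\nu M\varphi}_{3P}.
\]
\end{lemma}

\begin{proof}
For a cube $Q$ put $o(Q)=\av{|b-\av b_Q|}_Q$. By doubling, $o(Q)\ls\|b\|_{\BMO_\nu}\av\nu_Q$. The Calder\'on--Zygmund decomposition at height $2o(Q)$ gives disjoint subcubes $Q_j$, of total measure at most $\om(Q)/2$, such that a.e.\ on $Q$
\[
|b-\av b_Q|\le C\,o(Q)+\sum_j|b-\av b_{Q_j}|\one_{Q_j}.
\]
Iterate this, starting from $3P$, and note that $|\av b_{3P}-\av b_{B_P}|\ls\|b\|_{\BMO_\nu}\av\nu_{3P}$. We get a sparse family $\cS'$ of subcubes of $3P$ such that
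\[
|b-\av b_{B_P}|\ls\|b\|_{\BMO_\nu}\sum_{Q\in\cS'}\av\nu_Q\one_Q\quad\text{a.e.\ on }3P .
\]
Integrate against $\varphi$ and use $\sum_{\cS'}\av\varphi_Q\,\nu(Q)\ls\sum_{\cS'}\av\varphi_Q\,\nu(E_Q)\ls\int_{3P}\nu M\varphi\,d\om$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:comm}]
\

{\bf The upper bound.} Assume $\|b\|_{\BMO_{\mu,\lambda}}\le1$ and use \eqref{e:split}. The commutators with the blocks $\one_{\mathcal C}T_m\one_{\mathcal C}$ are bounded by Proposition \ref{p:classical}(b).

Fix $g\ne e$ and take $\theta=1$ in Section \ref{s:sparse}. By \eqref{e:off}, \eqref{e:Ksum} and duality, it suffices to show that for $f,\varphi\ge0$,
\[
\Sigma:=\sum_{Q\subset Q_0}\frac{a_Q}{\om(Q)}\int_{3Q}\int_{3Q}|b(x)-b^g(z)|\,f^g(z)\varphi(x)\,d\om(z)\,d\om(x)\ls\|f\|_{L^p_\mu}\|\varphi\|_{L^{p'}_{\lambda'}} .
\]
We may assume that $f$ and $\varphi$ are bounded. Put $\beta_P=\av b_{B_P}$ and $\beta_P'=\av{b^g}_{B_P}=\av b_{gB_P}$. Apply Lemma \ref{l:stop}, attaching to $P$ the four functions
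\[
\varphi,\qquad|b-\beta_P|\varphi,\qquad f^g,\qquad|b^g-\beta_P'|f^g .
\]
If $P$ is the smallest cube of $\cS$ containing $Q$, we use
\[
|b(x)-b^g(z)|\le|b(x)-\beta_P|+|\beta_P-\beta_P'|+|b^g(z)-\beta_P'|
\]
in the term indexed by $Q$. Next we apply Lemma \ref{l:pack}, and then Lemma \ref{l:JN} for $(b,\nu)$ and for $(b^g,\nu^g)$. This gives $\Sigma\ls\Sigma_1+\Sigma_2+\Sigma_3$, where
\begin{align*}
\Sigma_1&=\sum_{P\in\cS}a_P\av{f^g}_{3P}\av{\nu M\varphi}_{3P}\,\om(P),\\
\Sigma_2&=\sum_{P\in\cS}a_P|\beta_P-\beta_P'|\,\av{f^g}_{3P}\av\varphi_{3P}\,\om(P),\\
\Sigma_3&=\sum_{P\in\cS}a_P\av{(\nu Mf)^g}_{3P}\av\varphi_{3P}\,\om(P).
\end{align*}
Note that $\nu^{p'}\mu'=\lambda'$ and $\nu^p\lambda=\mu$. By \eqref{e:aQ}, Lemma \ref{l:form} applies to $\Sigma_1$ with $v_1=v_2=\mu$, and to $\Sigma_3$ with $v_1=v_2=\lambda$. Thus
\begin{align*}
\Sigma_1&\ls\|f\|_{L^p_\mu}\|\nu M\varphi\|_{L^{p'}_{\mu'}}=\|f\|_{L^p_\mu}\|M\varphi\|_{L^{p'}_{\lambda'}},\\
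\Sigma_3&\ls\|\nu Mf\|_{L^p_\lambda}\|\varphi\|_{L^{p'}_{\lambda'}}=\|Mf\|_{L^p_\mu}\|\varphi\|_{L^{p'}_{\lambda'}} .
\end{align*}
The maximal theorem gives the required bound for both. Finally, Lemma \ref{l:chain}(b) and doubling give $a_P|\beta_P-\beta_P'|\ls(\mu^g(P)/\lambda(P))^{1/p}$. So Lemma \ref{l:form} applies to $\Sigma_2$ with $v_1=\mu$ and $v_2=\lambda$.

\medskip
{\bf The lower bound.} Let $\mathcal N<\infty$ be the norm of $[b,R_\eta]$. Since $R_\eta$ preserves real functions, we may treat the real and imaginary parts of $b$ separately. So let $b$ be real.

Take $B,g,\gamma,\widetilde B,\varepsilon$ as in Lemma \ref{l:nondeg}, and let $\beta$ be a median of $b$ on $\widetilde B$ with respect to $\om$. The set $F=\{y\in\widetilde B:b(y)\le\beta\}$ has $\om(F)\gs\om(B)$. For a.e.\ $x\in B$ with $b(x)\ge\beta$, \eqref{e:rep} gives
\[
\varepsilon[b,R_\eta]\one_F(x)=\int_F(b(x)-b(y))\,\varepsilon R_\eta(x,y)\,d\om(y)\gs\frac{b(x)-\beta}\gamma .
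\]
Where $b(x)<\beta$ we use $\{y\in\widetilde B:b(y)\ge\beta\}$ instead of $F$. By H\"older's inequality, doubling and the $A^p(\om)$ condition for $\lambda$,
\begin{equation}\label{e:median}
\av{|b-\beta|}_B\ls\gamma\,\mathcal N\,\frac{\mu(\widetilde B)^{1/p}\lambda'(B)^{1/p'}}{\om(B)}\ls\gamma\,\mathcal N\Big(\frac{\mu(gB)}{\lambda(B)}\Big)^{1/p}.
\end{equation}
For $g=e$, this and \eqref{e:nu} give $\|b\|_{\BMO_\nu}\ls\mathcal N$.

Now let $g=\si\in\cT$. Both $\widetilde B$ and $\si B$ lie in $B^*=4(\si B)$, and $|\beta-c|\le2\av{|b-c|}_{\widetilde B}$ for every constant $c$. Therefore
\[
|\beta-\av b_{\si B}|\ls\av{|b-\av b_{B^*}|}_{B^*}\ls\mathcal N\Big(\frac{\mu(\si B)}{\lambda(\si B)}\Big)^{1/p}\ls\gamma\,\mathcal N\Big(\frac{\mu(\si B)}{\lambda(B)}\Big)^{1/p}.
\]
The last step is \eqref{e:mirror} for $\lambda$. Together with \eqref{e:median}, this bounds the second term of $\|b\|_{\BMO_{\mu,\lambda}}$ by $C\mathcal N$.
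\end{proof}

\section{Examples and proof of Theorem \ref{t:ex}}\label{s:ex}

Fix a point $x_0$ at distance at least $10$ from every mirror, and fix $\si_0\in\cT$. Put $\rho(x)=\min(1,|x|)$. For exponents $c_y>-n$, $y\in Gx_0$, we have
\begin{equation}\label{e:power}
\Big\langle\prod_{y\in Gx_0}\rho(\cdot-y)^{c_y}\Big\rangle_{B(x,r)}\approx\prod_{y\in Gx_0}\min(1,|x-y|+r)^{c_y}.
\end{equation}
Indeed, for $r\ge1$ both sides are comparable to $1$. A ball of radius $r\le1$ meets at most one of the balls $B(y,1)$. If it meets one, the density of $\om$ is comparable to a constant on it, and \eqref{e:power} is the usual estimate for power weights. It follows from \eqref{e:power} that these products belong to $A^p(\om)$ whenever $-n<c_y<n(p-1)$ for all $y$.

\begin{proof}[\bf Proof of Theorem \ref{t:ex}]
For $0\le\tau<n$ let
\[
v_\tau(x)=\rho(x-x_0)^{\tau(p-1)}\rho(x-\si_0x_0)^{-\tau}.
\]
Then $v_\tau\in A^p(\om)$. We claim that
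\begin{equation}\label{e:claim}
v_\tau\in A^p_\theta(\om)\quad\Longleftrightarrow\quad\tau\le\theta .
\end{equation}
Let $B=B(x,r)$, $\si\in\cT$ and $\delta=\min(1,d(x,x_0)+r)$. By \eqref{e:power}, the averages of $v_\tau$ over $B$ and $\si B$ lie between $c\,\delta^{\tau(p-1)}$ and $C\delta^{-\tau}$. If $\delta<1$, then $|x-\si x|\ge1$ and $\delta\ge r$. So in all cases $\delta^{-1}\le\gamma(B,\si)$, and $v_\tau(\si B)\ls\gamma(B,\si)^{\tau p}v_\tau(B)$. On the other hand, for $B=B(x_0,r)$ with $r\to0$ we have $v_\tau(\si_0B)/v_\tau(B)\approx r^{-\tau p}$ and $\gamma(B,\si_0)\approx r^{-1}$. This proves \eqref{e:claim}.

(a) Take $\tau=3/2$, and $\tau=5/2$ when $n\ge3$.

(b) Take $v=v_1$. Then $v^{1+\epsilon}$ is excluded by \eqref{e:claim} if $1+\epsilon<n$, and is not locally integrable otherwise. The function $b=\log\rho(\cdot-x_0)$ is in $\BMO(\om)$, since $e^{-b}\in A^p(\om)$. For $B=B(\si_0x_0,r)$ and small $r$,
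\[
\frac{|\av b_B-\av b_{\si_0B}|}{\gamma(B,\si_0)}\Big(\frac{v(B)}{v(\si_0B)}\Big)^{1/p}\approx\log\frac1r .
\]
By Theorem \ref{t:comm}, $[b,R_\eta]$ is unbounded on $L^p_v$.

(c) Let $w(x)=\min(1,d(x,x_0))^{3/2}$, $\mu=w^{p-1}$ and $\lambda=w^{-1}$. Then $\mu$ and $\lambda$ are invariant $A^p(\om)$ weights, and $\nu=w$. Take $b\in C_c^\infty(B(x_0,1))$ with $b=1$ on $B(x_0,1/2)$. A ball $B$ on which $b$ is not constant meets the set $\{1/2\le|x-x_0|\le1\}$, so $\av\nu_B\gs1$ by \eqref{e:power}. Since $b$ is bounded, $b\in\BMO_\nu$. For $B=B(x_0,r)$ and small $r$, however,
\[
\frac{|\av b_B-\av b_{\si_0B}|}{\gamma(B,\si_0)}\Big(\frac{\lambda(B)}{\mu(\si_0B)}\Big)^{1/p}\approx r^{-1/2}.
\]
By Theorem \ref{t:comm}, the commutator is unbounded.
\end{proof}

\begin{remark}
The assumption $n\ge2$ is needed in part {\rm(a)}. Let $n=1$, $v\in A^p(\om)$, $B=B(x,r)$ with $r<|x|$, and $B^*=B(0,2|x|)$. Then $\om(B^*)/\om(B)\approx|x|/r$, and \eqref{e:Ap} gives $v(-B)\le v(B^*)\ls(|x|/r)^pv(B)$. For $r\ge|x|$, \eqref{e:mirror} follows from doubling. So on the line $A^p_1(\om)=A^p_2(\om)=A^p(\om)$.
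\end{remark}

\end{document}
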